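\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\newcommand{\sS}{\mathsf S}
\newcommand{\sm}{\mathsf m}
\newcommand{\Aug}{\mathcal Aug}
\newcommand{\del}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\LA}{\Lambda}
\newcommand{\cy}[1]{\langle #1\rangle}
\newcommand{\dt}[1]{(#1)^{\boldsymbol\cdot}}
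\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sabloff Duality as a Strong Calabi-Yau Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that Sabloff duality lifts to a strong relative Calabi-Yau structure, for every Legendrian link in $\R^3$ and over every commutative ring. The structure is defined on the Chekanov-Eliashberg algebra and is invariant under Legendrian isotopy. Its $k$-th term is computed from disks with at most $k+2$ positive punctures. It induces a strong relative Calabi-Yau structure on the functor from the positive augmentation category to the short chord category. We also prove that every augmentation lifts to a curved augmentation of the LSFT algebra. This settles two conjectures of Chen.
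\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Chekanov-Eliashberg dga $\cA$ of a Legendrian link $\LA\subset\R^3$ counts holomorphic disks with one positive puncture \cite{Che02,ENS02}. Its augmentations are the objects of an $A_\infty$ category $\Aug_+$ \cite{NRSSZ}, and they behave as though each were a surface bounding $\LA$. In particular, they obey an analogue of Poincar\'e-Lefschetz duality, due to Sabloff \cite{Sab06,EES09,NRSSZ}:
\[\Hom_-(\ep,\ep')^\dagger[-2]\simeq\Hom_+(\ep',\ep)\,.\]

The categorical counterpart of an oriented manifold with boundary is a \emph{relative Calabi-Yau (CY) structure}, in the sense of Brav and Dyckerhoff \cite{BD19}. A \emph{weak} structure is a nondegenerate relative Hochschild class. A \emph{strong} structure is a lift of such a class to (negative) cyclic homology, which involves an infinite sequence of further homotopies.

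Chen \cite{Chen24} introduced a quotient $\pi:\Aug_+\to\cC$ spanned by short Reeb chords, whose kernel $\cQ_-$ has underlying complex $\Hom_-$. For knots with one marked point, he used Ng's LSFT algebra $\cL$ \cite{Ng10} to extend Sabloff duality to a quasi-isomorphism of bimodules $\cQ_-^\dagger[-1]\to\Aug_+[1]$. He also made two conjectures. The first says that every augmentation lifts to a curved augmentation of $\cL$. The second says that $\pi$ has a weak relative CY structure for every link. Ma and Sabloff \cite{MS25} proved the second for knots over $\Z/2$. Both papers expect the structure to be strong.

We prove all of these statements. The main construction takes place before any augmentation is chosen. Let $\cB\subset\cA$ be the subalgebra generated by the variables $t_i^{\pm1}$ of the marked points.

\begin{thm}[cf. Theorems \ref{smooth thm} and \ref{invariance thm}]\label{intro smooth}
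For any pointed Legendrian link $\LA$ and any commutative ring $\kk$, the inclusion $\cB\to\cA$ carries a canonical strong relative smooth $2$-CY structure $\Theta=\sum_k u^k\Theta_k$, with the following properties.
\begin{enumerate}
\item Its boundary is the fundamental class $\sum_i \mathrm dt_i\,t_i^{-1}$ of $\LA$.
\item The duality it defines is homotopy inverse to the Sabloff map.
\item The term $\Theta_k$ is given by an explicit formula in a chain contraction of the separated $2$-copy and the disks with at most $k+2$ positive punctures.
\item Its class is invariant under Legendrian isotopy.
\end{enumerate}
\end{thm}

\begin{thm}[cf. Theorem \ref{proper thm}]\label{intro proper}
For any pointed Legendrian link, any Morse function and any $\kk$, the functor $\pi:\Aug_+\to\cC$ carries a strong relative proper $2$-CY structure. Its duality morphism is homotopy inverse to an $A_\infty$ Sabloff map $\cQ_-^\dagger[-1]\to\Aug_+[1]$.
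\end{thm}

Thus \cite[Conjecture 2]{Chen24} holds in its strong form, and the duality of \cite[Theorem 1.2]{Chen24} holds for all links. The CY structure on $\cC$ that appears here differs from the one proposed in \cite{Chen24}. This cannot be avoided: for the trefoil, the latter is not the boundary of any weak relative structure (Proposition \ref{trefoil}).

\begin{thm}[cf. Corollary \ref{curved coro}]\label{intro curved}
Every augmentation of a pointed Legendrian link lifts to a $c$-curved augmentation, for every $c\in\kk$.
\end{thm}

For knots this is \cite[Conjecture 1]{Chen24}. It removes the lifting hypothesis from Chen's construction of a homotopy inverse with all higher homotopies \cite[Theorem 1.4]{Chen24}.

The closest earlier result on strong structures is due to Kuo and Li \cite{KL24}, following Shende and Takeda \cite{ST16}. They construct strong relative CY structures on categories of sheaves. They observe that these can be transported to Legendrian dgas through surgery formulas, and to augmentation categories through \cite{NRSSZ}. They leave open whether the transported boundary structure is the topological one, and they conjecture that their duality agrees with those defined by holomorphic disks. The point of Theorems \ref{intro smooth} and \ref{intro proper} is that Sabloff duality itself has a strong lift, with the topological boundary class, and that the lift is computed by disks. We do not compare our class with theirs. Weak structures were also obtained by Gorsky and Haiden \cite{GH24} by gluing tangles, and by Legout \cite{Leg25} for the dgas of horizontally displaceable spheres. A weak relative version of the latter has been announced by Dimitroglou Rizell and Legout (see \cite{KL24,MS25}). Asplund \cite{Asp23} found strong structures for certain singular links of unknots.

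Here is the idea of the proof. The curved dga $\cL$ has a small Hochschild complex, obtained from a free bimodule. Setting all $p$ variables to zero in the coefficients of this bimodule gives exactly the mixed part of the dga of the separated $2$-copy, which is contractible. So the Hochschild and negative cyclic complexes of $\cL$ are acyclic. The fundamental class of $\LA$ is still a cycle for $\cL$, and so it has an essentially unique primitive. The image of this primitive in the complex of $\cA$ is $\Theta$. The same contraction kills the obstructions to curved augmentations.

Several ingredients have precedents. Deriving duality from an acyclic $2$-copy is the method of \cite{EES09}, carried out for bimodules in \cite{Leg25}. Vanishing phenomena for curved algebras are studied in \cite{KLN10}. The passage from disks to $\Theta$ is analogous to the passage from nondegenerate pre-CY structures to CY structures in \cite{Yeu18,KTV23}, although we do not use those results.

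The sections depend on one another as follows. Section \ref{background} fixes notation, and Section \ref{universal} contains the geometric input. Sections \ref{curved} and \ref{smooth} both use Section \ref{universal} but not each other. Section \ref{proper} builds on Section \ref{smooth}. Section \ref{invariance} needs only Section \ref{background}, except for its last theorem.

\section{Background}\label{background}
Fix a commutative ring $\kk$. Differentials of algebras have degree $-1$, and all commutators and bimodule maps obey the Koszul sign rule.

\subsection{Composable LSFT Algebra}\label{LSFT}
We recall the definitions of \cite[Section 3]{Chen24}, which follow \cite{Ng10,Ng23}, in variables that simplify the signs. Everything in this subsection is defined over $\Z$.

Let $\LA$ be an oriented Legendrian link with generic Lagrangian projection and marked points $\star_1,\dots,\star_m$, at least one on each component. The marked points cut $\LA$ into arcs $I_1,\dots,I_m$, where $I_i$ begins at $\star_i$. Form a quiver whose vertices are the arcs, with the following arrows.
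\begin{itemize}
\item The arrow $t_i$ goes from the arc ending at $\star_i$ to $I_i$.
\item The arrow $q_j$ goes from the upper endpoint of the $j$-th Reeb chord to its lower endpoint (that is, between the arcs containing them), and $p_j$ goes the other way.
\end{itemize}
Paths are read from left to right, and $1_i$ denotes the idempotent of $I_i$. A Maslov potential gives $\Z$-gradings with $|t_i|$ even and $|p_j|+|q_j|=-1$.

The algebra $\cL$ is the graded path algebra with the $t_i$ inverted, completed with respect to the filtration $\cF^k\cL$ by the number of $p$'s. Put $\cA=\cL/\cF^1\cL$. As a graded algebra, $\cA$ is also the subalgebra of $\cL$ spanned by words without $p$'s. Let $\cB\subset\cA$ be generated by the $t_i^{\pm1}$. The element $t=\sum_it_i$ is invertible.

Each crossing carries one even and one odd generator. Set
\[(x_j,\xi_j)=\begin{cases}(q_j,-p_j)&|q_j|\text{ even}\\(p_j,q_j)&|q_j|\text{ odd}\,.\end{cases}\]
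A \emph{disk} is an immersed polygon in $\R^2$ with boundary on the projection of $\LA$ and convex corners. A side is \emph{forward} if its counterclockwise orientation agrees with that of $\LA$, and \emph{backward} otherwise. We label a corner by $x_j$ or $\xi_j$, according to the direction in which the boundary jumps along the chord. Opposite quadrants have the same label. A $\xi$-corner joins a forward side and a backward side. An $x$-corner joins two forward sides or two backward sides, and we call it forward or backward accordingly.

Reading corners and marked points counterclockwise from some side of a disk $\Delta$ gives a word $w(\Delta)$ in $x_j,\xi_j,t_i^{\pm1}$. Let $o(\Delta)=\pm1$ record whether that side is forward, and let $b(\Delta)$ be the number of backward corners. In our variables, the shading rule of \cite[Section 3.5]{Chen24} says that the \emph{Hamiltonian} is the sum of cyclic words
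\begin{equation}\label{ham}
h=\sum_\Delta o(\Delta)(-1)^{b(\Delta)}[w(\Delta)]\,.
\end{equation}
It has degree $-2$, and each term contains a $p$. The cyclic derivative $h_s$ is obtained by rotating each occurrence of $s$ to the end of the word, with the Koszul sign, and deleting it. A letter $t_i^{-1}$ counts as the occurrence of $t_i$ in $-t_i^{-1}t_it_i^{-1}$.

Let $e_j$ and $e_j'$ be the chord endpoints where $x_j$ and $\xi_j$ start. Put
\[\mu_{e_j}=x_j\xi_j\,,\qquad\mu_{e'_j}=-\xi_jx_j\,,\qquad\mu=\sum_e\mu_e=\sum_j[x_j,\xi_j]\,.\]
Let $M_e$ be the sum of the $\mu_{\tilde e}$ over the endpoints $\tilde e$ that strictly precede $e$ on its arc. The \emph{LSFT differential} is $d=\{h,\cdot\}-\delta$, where the SFT bracket and the string differential are given on generators by
\begin{equation}\label{diff}
\begin{aligned}
\{h,x_j\}&=-h_{\xi_j}\,,&\qquad\delta x_j&=M_{e_j}x_j-x_jM_{e'_j}+x_j\xi_jx_j\,,\\
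\{h,\xi_j\}&=h_{x_j}\,,&\delta\xi_j&=M_{e'_j}\xi_j+\xi_jM_{e_j}\,,\\
\{h,t\}&=0\,,&\delta t&=\mu t\,.
\end{aligned}
\end{equation}
(The cubic term appears because a string with a forward corner $x_j$ passes through $e_j'$ on its way back to the base point.) The induced differential $\del$ on $\cA$ is the Chekanov-Eliashberg differential.

\begin{thm}[{\cite{Ng10} for knots, \cite[Theorem 1.3]{Chen24}}]\label{curvature}
We have $d^2=[F,\cdot]$, where $F=-\sum_ih_{t_i}t_i\in\cF^1\cL$.
\end{thm}

\begin{lemma}\label{center}
An element of $\cF^1\cL$ that commutes with $t$ is zero. In particular, $dF=0$.
\end{lemma}
\begin{proof}
Conjugation by $t$ permutes the reduced words with a given positive number of $p$'s, and all orbits are infinite. An element of $\cL$ contains only finitely many such words, which proves the first claim. For the second, $[dF,t]=d(d^2t)-d^2(dt)=0$.
\end{proof}

Fix an even $N\geq0$ dividing every $|t_i|$; in \cite{Chen24}, $N=2\rot(\LA)$. An \emph{augmentation} is a $\kk^m$-linear map of $\Z/N$-graded dgas $\ep:\cA\to\Mat_m(\kk)$. It assigns a scalar $\ep(s)$ to each generator, so this is the usual notion.

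\subsection{Hochschild Complexes of Curved Path Algebras}
Let $E$ be a possibly completed path algebra, such as $\cL$, $\cA$ or $\cB$, with differential $d$ and curvature $F$. Let $\bP(E)$ be the free $E$-bimodule, completed in the same way as $E$, with the following generators:
\begin{itemize}
\item $\dot s=1_i\dot s1_k$ of degree $|s|$, for each arrow $s:i\to k$;
\item $\theta_i=1_i\theta_i1_i$ of degree $-1$, for each vertex $i$.
\end{itemize}
Put $\theta=\sum_i\theta_i$, and extend $s\mapsto\dot s$ to a degree $0$ derivation $E\to\bP(E)$ that kills the idempotents. Define $D$ on $\bP(E)$ by the Leibniz rule and
\begin{equation}\label{D}
D\dot s=\dt{ds}+[\theta,s]\,,\qquad D\theta=-\dot F\,.
\end{equation}
The first formula then holds with any $w\in E$ in place of $s$.

For a bimodule $\bM$, let $\bM_\natural$ be its quotient by (the closure of) $[E,\bM]$, and write $\cy{\cdot}$ for the quotient map. Define $\bX(E)=\bP(E)_\natural$, with degrees raised by one. It is the direct sum of a part spanned by classes $\cy{\theta w}$ and a part spanned by classes $\cy{\dot sw}$. Set
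\[B\cy{\theta w}=\cy{\dot w}\,,\qquad B\cy{\dot sw}=0\,.\]
When $F=0$, this is the $X$-complex of Cuntz and Quillen \cite{CQ95}.

A \emph{morphism} $(\phi,a):(E,d,F)\to(E',d',F')$ consists of a continuous graded algebra map and an element of degree $-1$, both compatible with the idempotents, such that
\begin{equation}\label{morphism}
\phi(dw)=d'\phi(w)+[a,\phi(w)]\,,\qquad\phi(F)=F'+d'a+a^2\,.
\end{equation}

\begin{lemma}\label{mixed}
The triple $(\bX(E),D,B)$ is a mixed complex. A morphism $(\phi,a)$ induces a map of mixed complexes $\phi_*$, given by $\dot s\mapsto\dt{\phi s}$ and $\theta\mapsto\theta-\dot a$.
\end{lemma}
\begin{proof}
From \eqref{D} we get $D^2\dot s=\dt{[F,s]}-[\dot F,s]=[F,\dot s]$ and $D^2\theta=[F,\theta]$. So $D^2=[F,\cdot]$, which vanishes on $\bX(E)$. Clearly $B^2=0$. Next,
\[BD\cy{\theta w}=-\cy{\dt{dw}}=-DB\cy{\theta w}\,,\qquad BD\cy{\dot sw}=B\cy{\theta[s,w]}=\cy{\dt{[s,w]}}=0\,.\]
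Applying the dot to \eqref{morphism} gives $\phi_*D=(D+[a,\cdot])\phi_*$ on $\dot s$ and on $\theta$, hence on $\bP(E)$. The commutator vanishes on $\bX(E')$. Finally, $\phi_*$ commutes with $B$ because $B\cy{\dot a\,\phi(w)}=0$.
\end{proof}

\subsection{Smooth Calabi-Yau Structures}
Let $E=\cA$ or $\cB$, viewed as a dg category with $m$ objects. The degree $1$ bimodule map
\[\sm:\bP(E)\to E\,,\qquad\sm(\theta)=1\,,\quad\sm(\dot s)=0\]
is a quasi-isomorphism, because the kernel of $E\otimes_{\kk^m}E\to E$ is free on the elements $1\otimes s-s\otimes1$. Ordering chords by length shows that $\bP(E)$ is finite and semifree, so $E$ is smooth. The complex $\bX(E)$ is a quotient of the normalized Hochschild mixed complex \cite{CQ95}. The quotient map is induced by a map between two semifree resolutions of the diagonal, so it is a quasi-isomorphism. Hence $(\bX(E)[[u]],D+uB)$, with $|u|=-2$, computes negative cyclic homology.

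Write $\bP=\bP(\cA)$, and let $\bQ$ be its quotient by the $\theta_i$ and $\dot t_i$. Then $\bQ$ is free on the $\dot q_j$, and up to shift it is the cone of $\cA\otimes^L_\cB\cA\to\cA$. For a finite semifree bimodule $\bM$ with bimodule dual $\bM^!$, we have $\bM_\natural=\Hom(\bM^!,E)$. In these models, the definition of \cite{BD19} reads as follows.

\begin{defn}\label{smooth def}
A \emph{strong relative smooth $2$-CY structure} on $\cB\to\cA$ is a class in $HC^-_2(\cA,\cB)$, represented by a degree $1$ cycle $\sigma\in\bX(\cB)[[u]]$ and an element $\Theta\in\bX(\cA)[[u]]$ with $(D+uB)\Theta=\sigma$, such that
\begin{enumerate}
\item $\sigma_0:\bP(\cB)^!\to\cB$ is a quasi-isomorphism;
\item the image $\omega\in\bQ_\natural$ of $\Theta_0$ is a quasi-isomorphism $\bQ^!\to\cA$.
\end{enumerate}
\end{defn}
These conditions say that two of the three vertical arrows in the morphism of exact triangles of \cite{BD19} are invertible, and then so is the third.

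\section{Universal Sabloff Duality}\label{universal}
\subsection{The Sabloff Map}
Consider the dg $\cA$-bimodule
\[\bR=\cA\otimes_\cL\bP(\cL)\otimes_\cL\cA\,.\]
It is free on $\theta_i,\dot t_i,\dot q_j,\dot p_j$, and every word with an undotted $p$ is zero in it. The $\dot p_j$ span a dg sub-bimodule $\bN$ with quotient $\bP$. With respect to the splitting $\bR=\bP\oplus\bN$ of graded bimodules, the off-diagonal part of $D$ is a closed map of degree $-1$
\[\sS:\bP\to\bN\,,\]
which we call the \emph{universal Sabloff map}.

\begin{lemma}\label{dual}
The element $\sum_j\cy{\dot p_j\otimes\dot q_j}\in(\bN\otimes_\cA\bQ)_\natural$ is a cycle. Hence it identifies $\bN$ with a shift of $\bQ^!$.
\end{lemma}
\begin{proof}
In the original variables, $\{h,q_j\}=h_{p_j}$ and $\{h,p_j\}=-h_{q_j}$. Since $\delta$ raises the filtration, it contributes to neither $\bN$ nor $\bQ$. So the boundary of our element is
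\[\sum_j\cy{-\dot h_{q_j}\otimes\dot q_j+(-1)^{|p_j|}\dot p_j\otimes\dot h_{p_j}}\,.\]
Since $|h_{p_j}|\equiv|p_j|$ mod $2$, the sign $(-1)^{|p_j|}$ is the Koszul sign for rotating $\dot p_j$ to the end. So each of the two sums consists of the terms of $h$ with one $p$, with dots on that $p$ and on one $q$, and they cancel.
\end{proof}

\subsection{The Separated \texorpdfstring{$2$}{2}-Copy}
Choose a small Morse function on $\LA$ with a maximum and then a minimum immediately after each marked point, and no other critical points. Let $\LA_2=\LA$. Let $\LA_1$ be the $1$-jet of this function, translated in the $z$ direction until it lies entirely above $\LA_2$. In the projection, $\LA_1$ runs on the left of $\LA_2$, except between each maximum and the following minimum. Both copies inherit marked points.

Let $\cA^{12}\subset\cA(\LA_1\cup\LA_2)$ be the summand spanned by paths from $\LA_1$ to $\LA_2$. All mixed generators go from $\LA_1$ to $\LA_2$, so $\cA^{12}$ is the free $\cA$-bimodule on them. They are:
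\begin{itemize}
\item $x_j^{12}$ and $\xi_j^{12}$, the jumps from $\LA_1$ to $\LA_2$ parallel to $x_j$ and $\xi_j$;
\item an even generator $z_i$ at each maximum, and an odd generator $y_i$ at each minimum.
\end{itemize}

\begin{prop}\label{2-copy}
The assignment $x_j^{12}\mapsto\dot x_j$, $\xi_j^{12}\mapsto\dot\xi_j$, $z_i\mapsto t_i^{-1}\dot t_i$, $y_i\mapsto\theta_i$ is an isomorphism of dg bimodules $\cA^{12}\cong\bR$.
\end{prop}
\begin{proof}
We compute the differential of $\cA^{12}$ in the notation of $\bR$. By \eqref{ham} and \eqref{diff}, a disk contributes its word to the differential of a Chekanov-Eliashberg generator $g$ with the sign
\begin{equation}\label{sign}
(-1)^{b'}\ \text{ if $g$ is odd}\,,\qquad-o\cdot(-1)^{b'}\ \text{ if $g$ is even}\,.
\end{equation}
Here $b'$ is the number of negative corners that are backward, and $o$ is the direction of the side following the positive corner.

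The relevant disks have two mixed corners: the positive one, from $\LA_2$ to $\LA_1$, and a negative one, from $\LA_1$ to $\LA_2$. We may allow arbitrary pure corners, since words with a pure $p$ vanish. As in \cite{Mis03,Sab06}, every disk is either \emph{thick}, meaning that it follows a disk of $\LA$, or \emph{thin}, meaning that it is a piece of the strip between the two copies.

\emph{Thick disks.} A thick disk is a disk of $\LA$ with a choice of two places where the boundary changes copies. A change can occur at any corner, and this does not affect the sign. It can also occur next to a marked point. There the convex corner at the maximum goes from $\LA_1$ to $\LA_2$, and the one at the minimum goes from $\LA_2$ to $\LA_1$. These corners are forward on a forward side and backward on a backward side.

A corner at a maximum therefore replaces $t_i$ by $t_iz_i=\dot t_i$, or $t_i^{-1}$ by $-z_it_i^{-1}=\dt{t_i^{-1}}$. So summing over the position of the negative mixed corner amounts to applying the dot. Thus thick disks contribute $-\dot h_{\xi_j}$ to $D\dot x_j$, and $\dot h_{x_j}$ to $D\dot\xi_j$, and nothing to $Dz_i$. By \eqref{ham}, the element $h_{t_i}t_i$ is the sum of $(-1)^{b(\Delta)}w(\Delta)$ over all passages of disks through the minimum, with the word read from there. So by \eqref{sign}, thick disks contribute $-\dot F$ to $D\theta$.

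\emph{Thin disks.} The bigon between a maximum and the following minimum contributes $-\theta_i$ to $Dz_i$. Every other thin disk has a backward side on $\LA_1$ and a forward side on $\LA_2$. With respect to the orientation of $\LA$, it has a back end and a front end, and its positive corner is at the front end.

The back end is either the tip at a minimum, which contributes $\theta_i$, or a cut across the strip by one of the two copies of a transverse strand. A cut at $e_j$ has a backward corner $x_j$ followed by $\xi_j$. A cut at $e_j'$ has $\xi_j$ followed by a forward corner $x_j$. The choice of copy decides which of the two corners is mixed. So the two cuts at an endpoint $e$ contribute $-\dot\mu_e$ in total, and all the back ends that precede $e$ contribute
\[W_e=\theta-\dot M_e\,.\]

A front end at $e_j$ has a forward corner $x_j$ followed by $\xi_j$. Depending on which of them is mixed, \eqref{sign} gives the term $\xi_jW_{e_j}$ in $D\dot\xi_j$, or the term $W_{e_j}x_j$ in $D\dot x_j$. A front end at $e_j'$ has $\xi_j$ followed by a backward corner $x_j$. It gives $-x_jW_{e'_j}$ in $D\dot x_j$, or $W_{e_j'}\xi_j$ in $D\dot\xi_j$. A front end at the tip at a maximum gives $t_i^{-1}(\theta-\dot\mu)t_i$ in $Dz_i$.

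There remains the small square at each crossing, whose two ends are at the same endpoint. Viewed from $e_j$, its back end is cut by $\LA_1$ and its front end by $\LA_2$. It contributes $-x_j\dot\xi_jx_j$ to $D\dot x_j$. This equals $-\dt{x_j\xi_jx_j}$, because $x_j\xi_j=\xi_jx_j=0$ in $\cA$.

In total,
\begin{align*}
D\dot x_j&=-\dot h_{\xi_j}+W_{e_j}x_j-x_jW_{e_j'}-\dt{x_j\xi_jx_j}\,,&D\theta&=-\dot F\,,\\
D\dot\xi_j&=\dot h_{x_j}+W_{e_j'}\xi_j+\xi_jW_{e_j}\,,&D\dot t&=-\dot\mu t+[\theta,t]\,.
\end{align*}
Since $M_e$ and $\mu$ vanish in $\cA$, these are the formulas obtained from \eqref{diff} and \eqref{D}.
\end{proof}

Under this isomorphism, $\bN$ is spanned by the long mixed chords that are shorter than the translation distance. So after applying augmentations on the two sides and dualizing, $\sS$ becomes the classical Sabloff map, as described in \cite[Proposition 5.4]{NRSSZ}.

\begin{thm}\label{contractible}
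There is a degree $1$ bimodule map $H:\bR\to\bR$ with $DH+HD=1$. In particular, $\sS$ is a homotopy equivalence.
\end{thm}
\begin{proof}
Translating $\LA_1$ far in the $x$ direction is a Legendrian isotopy of $\LA_1\cup\LA_2$ that removes all mixed chords. The homology of the composable Chekanov-Eliashberg algebra is invariant, compatibly with the idempotents \cite{Che02,ENS02,Mis03}. (Proposition \ref{moves} contains a proof in our conventions.) Hence $\bR\cong\cA^{12}$ is acyclic.

Order the mixed chords by length, and suppose $H$ has been defined on the generators preceding $g$. Then $g-HDg$ is a cycle, and we let $Hg$ be a primitive of it.
\end{proof}

We fix such an $H$. If $\zeta:\bR\to\cA$ is a closed bimodule map of odd degree, then
\begin{equation}\label{primitive}
\lambda=-\zeta H\qquad\text{satisfies}\qquad\del\lambda-\lambda D=\zeta\,.
\end{equation}

\section{Curved Augmentations}\label{curved}
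In this section we lift the identity map of $\cA$, which lifts all augmentations at once. Let $\eta$ be a central variable of degree $-2$.

\begin{thm}\label{universal lift}
There is a morphism $(\rho,a):(\cL,d,F)\to(\cA[[\eta]],\del,\eta)$ such that, modulo $\eta$, the map $\rho$ is the projection $\cL\to\cA$ and $a=0$.
\end{thm}
\begin{proof}
Any values of $\rho$ on the generators that have the right degrees, idempotents and reductions modulo $\eta$ define a filtered algebra map. Indeed, $\rho(t)$ is invertible and $\rho(p_j)$ is divisible by $\eta$. Given such a pair $(\rho,a)$, put $\del_a=\del+[a,\cdot]$ and consider the errors in \eqref{morphism}:
\[\cE(w)=\del_a\rho(w)-\rho(dw)\,,\qquad\cG=\eta+\del a+a^2-\rho(F)\,.\]
The map $\cE$ is a derivation over $\rho$. From $d^2=[F,\cdot]$ and $dF=0$ we obtain
\begin{equation}\label{bianchi}
\del_a\cE(w)+\cE(dw)=[\cG,\rho(w)]\,,\qquad\del_a\cG=-\cE(F)\,.
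\end{equation}

Suppose that both errors are divisible by $\eta^k$. For $k=1$, this holds for the projection and $a=0$. Let $\cE_k$ and $\cG_k$ be the coefficients of $\eta^k$. Define a bimodule map $\zeta:\bR\to\cA$ of degree $2k-1$ by $\zeta(\dot w)=\cE_k(w)$ and $\zeta(\theta)=-\cG_k$. By \eqref{bianchi},
\begin{align*}
(\del\zeta+\zeta D)(\dot w)&=\del\cE_k(w)+\cE_k(dw)-[\cG_k,w]=0\,,\\
(\del\zeta+\zeta D)(\theta)&=-\del\cG_k-\cE_k(F)=0\,.
\end{align*}
So $\zeta$ is closed. Take $\lambda$ as in \eqref{primitive}. Replace $\rho(s)$ by $\rho(s)-\eta^k\lambda(\dot s)$ for each arrow $s$, and replace $a$ by $a+\eta^k\lambda(\theta)$. This changes $\zeta$ to $\zeta-(\del\lambda-\lambda D)=0$, so the new errors are divisible by $\eta^{k+1}$. The process converges $\eta$-adically.
\end{proof}

A \emph{$c$-curved augmentation} is a filtered, $\Z/N$-graded $\kk^m$-algebra map $\tilde\ep:\cL\to\Mat_m(\kk)[[\eta]]$ with $\tilde\ep\circ d=0$ and $\tilde\ep(F)=c\eta$. For $m=1$ this is the definition in \cite[Section 3.6]{Chen24}, where the matrix target is also suggested for links.

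\begin{coro}\label{curved coro}
Every augmentation $\ep$ lifts to a $c$-curved augmentation, for every $c\in\kk$.
\end{coro}
\begin{proof}
Extend $\ep$ to $\ep_c:\cA[[\eta]]\to\Mat_m(\kk)[[\eta]]$ by $\eta\mapsto c\eta$, and let $\tilde\ep=\ep_c\circ\rho$. Since $a$ is odd and $N$ is even, $\ep_c(a)=0$. Now apply $\ep_c$ to \eqref{morphism}.
\end{proof}

\section{The Calabi-Yau Structure on the Chekanov-Eliashberg Algebra}\label{smooth}
This section proves the first three parts of Theorem \ref{intro smooth}.

\subsection{The Negative Cyclic Class}
Let $\tau=\dot tt^{-1}$. The \emph{fundamental class} of $\LA$ is the degree $1$ element
\[\sigma=\cy\tau=\sum_i\cy{\dot t_it_i^{-1}}\,.\]
The same expression makes sense in $\bX(\cB)$, $\bX(\cA)$ and $\bX(\cL)$.

\begin{lemma}\label{sigma closed}
In $\bX(\cL)$ we have $D\sigma=B\sigma=0$.
\end{lemma}
\begin{proof}
Since $dt=-\mu t$, we have
\begin{equation}\label{Dtau}
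D\tau=-\dot\mu-[\mu,\tau]+\theta-t\theta t^{-1}\,.
\end{equation}
So $D\sigma=-\cy{\dot\mu}$, which vanishes because $\mu$ is a sum of commutators. By definition, $B\sigma=0$.
\end{proof}

Using the inclusion of graded algebras $\cA\subset\cL$, extend $H$ to a bimodule map on $\bP(\cL)$ with the same values on generators. It then acts on $\bX(\cL)[[u]]$. Write $\mathbb D=D+uB$.

\begin{prop}\label{acyclic}
The complex $(\bX(\cL)[[u]],\mathbb D)$ is acyclic. A primitive of a cycle $\gamma$ is $H\sum_{r\geq0}(1-\mathbb DH)^r\gamma$.
\end{prop}
\begin{proof}
Define the \emph{level} of a monomial to be its number of undotted $p$'s, and its \emph{weight} to be its level plus twice its exponent of $u$. The complex is complete with respect to weight. The map $H$ preserves the level, $D$ does not lower it, and $B$ lowers it by at most one. By Theorem \ref{contractible}, the bimodule map $1-DH-HD$ raises the level. Hence $1-\mathbb DH-H\mathbb D$ raises the weight.

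Each $\gamma_r=(1-\mathbb DH)^r\gamma$ is a cycle, so $\gamma_{r+1}=(1-\mathbb DH-H\mathbb D)\gamma_r$. Thus $\gamma_r$ has weight at least $r$, and $\mathbb DH\sum_r\gamma_r=\sum_r(\gamma_r-\gamma_{r+1})=\gamma$.
\end{proof}

\begin{defn}\label{Theta}
Let $\Theta=\sum_ku^k\Theta_k\in\bX(\cA)[[u]]$ be the image of
\[\tilde\Theta=H\sum_{r\geq0}(1-\mathbb DH)^r\sigma\]
under the map induced by the projection $(\cL,d,F)\to(\cA,\del,0)$.
\end{defn}

By construction, $\mathbb D\Theta=\sigma$. Any two primitives of $\sigma$ in $\bX(\cL)[[u]]$ differ by a boundary. So the class
\[[\LA]=[(\Theta,\sigma)]\in HC_2^-(\cA,\cB)\]
can be computed from any primitive, and it does not depend on $H$.

A disk with $r$ positive corners contributes terms to $D$ that raise the level by at least $r-2$. The term $\Theta_k$ has level zero and involves exactly $k$ applications of $B$. Therefore only disks with $r\leq k+2$ contribute to it.

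\subsection{Nondegeneracy}
We identify $\Theta_0$ by writing down a second primitive of $\sigma$ in $\bR_\natural$. Extend $\sm$ by zero on $\bN$, and let $\lambda=-\sm H$, so that $\del\lambda-\lambda D=\sm$. Put $V(w)=\lambda(\dot w)$ and $\alpha=\lambda(\theta)$. Then $V:\cL\to\cA$ is an even derivation, $\alpha$ is odd, and
\begin{equation}\label{V}
\del V(w)=V(dw)+[\alpha,w]\,,\qquad\del\alpha=1-V(F)\,.
\end{equation}
Set $\beta=\alpha-V(\mu)$ and $g=t^{-1}V(t)$, and define
\[\Xi_0=\sum_j\cy{V(x_j)\dot\xi_j-V(\xi_j)\dot x_j}=\sum_j\cy{V(p_j)\dot q_j-V(q_j)\dot p_j}\,.\]

\begin{lemma}\label{legendre}
The element $\Xi=\cy{\beta\tau-\theta g}-\Xi_0$ of $\bR_\natural$ satisfies $D\Xi=\sigma$.
\end{lemma}
\begin{proof}
We use throughout that $\mu_e$, $M_e$ and $F$ vanish in $\cA$. Omitting the index $j$, \eqref{D} and \eqref{V} give
\begin{align*}
D\Xi_0={}&\sum\cy{[\alpha,x]\dot\xi-[\alpha,\xi]\dot x}+\sum\cy{V(x)[\theta,\xi]+V(\xi)[\theta,x]}\\
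&+\sum\cy{V(dx)\dot\xi+V(x)\dt{d\xi}-V(d\xi)\dot x+V(\xi)\dt{dx}}\,.
\end{align*}
By cyclic symmetry, the first two sums are $\cy{\alpha\dot\mu}$ and $-\cy{\theta V(\mu)}$. We split the third according to $d=\{h,\cdot\}-\delta$.

The part involving $h$ is $\sum_s\cy{\dot h_sV(s)-V(h_s)\dot s}$, where $s$ runs over the $x_j$ and $\xi_j$. If $s$ also runs over the $t_i$, this sum vanishes by the symmetry of the second derivatives of $h$. Since $\sum_ih_{t_i}=-Ft^{-1}$, the part involving $h$ equals
\[\cy{\dot Fg-V(F)t^{-1}\dot t}\,.\]

Now put $\delta$ in place of $d$ in the third sum. By \eqref{diff}, the terms containing an $M_e$ add up to
\[\sum_e\cy{V(M_e)\dot\mu_e+V(\mu_e)\dot M_e}=\sum_{e\neq\tilde e}\cy{V(\mu_e)\dot\mu_{\tilde e}}\,.\]
The cubic terms supply the missing diagonal, because
\[\cy{V(x\xi x)\dot\xi+V(\xi)\dt{x\xi x}}=\cy{V(x\xi)\dt{x\xi}+V(\xi x)\dt{\xi x}}\,.\]
Indeed, if $x=q$ then both sides are $2\cy{xV(\xi)x\dot\xi}$. If $x=p$, then the left side vanishes, and the right side is $\cy{V(x)\xi\dot x\xi+\xi V(x)\xi\dot x}=0$. So $-\delta$ contributes $-\cy{V(\mu)\dot\mu}$, and we obtain
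\begin{equation}\label{DXi}
D\Xi_0=\cy{\beta\dot\mu-\theta V(\mu)+\dot Fg-V(F)t^{-1}\dot t}\,.
\end{equation}

Taking $w=t$ in \eqref{V} gives $\del g=t^{-1}\beta t-\alpha$. Applying $\del$ again gives $\del\beta=1-tV(F)t^{-1}$. With \eqref{Dtau}, it follows that
\begin{align*}
D\cy{\beta\tau}&=\sigma+\cy{-V(F)t^{-1}\dot t+\beta\dot\mu+\theta\beta-\theta t^{-1}\beta t}\,,\\
D\cy{\theta g}&=\cy{-\dot Fg-\theta t^{-1}\beta t+\theta\alpha}\,.
\end{align*}
Subtracting the second line and \eqref{DXi} from the first line leaves $\sigma$.
\end{proof}

By Lemma \ref{dual}, we regard an element $\sum_j\cy{c_j\dot q_j}\in\bQ_\natural$ as the bimodule map $\bN\to\cA$ with $\dot p_j\mapsto c_j$.

\begin{thm}\label{smooth thm}
The class $[\LA]$ is a strong relative smooth $2$-CY structure on $\cB\to\cA$. Its duality map $\omega:\bN\to\cA$ is inverse to the universal Sabloff map, in the sense that $\omega\circ\sS$ is homotopic to $\sm:\bP\to\cA$.
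\end{thm}
\begin{proof}
The bimodule $\bP(\cB)$ is free on the components of $\theta$ and $\tau$, with $D\tau=\theta-t\theta t^{-1}$. Up to shift and sign, its dual has the same form, with the roles of the two generators exchanged and $t$ inverted. The class $\sigma$ sends $\tau^!\mapsto\pm1$ and $\theta^!\mapsto0$, so it is a quasi-isomorphism for the same reason as $\sm$. This is condition (1) of Definition \ref{smooth def}.

The chain map $(\bX(\cL),D)\to(\bX(\cA),D)$ factors through the acyclic complex $\bR_\natural$. In $\bR_\natural$, both $\Xi$ and the image of $\tilde\Theta_0$ are primitives of $\sigma$, so they differ by a boundary. Projecting to $\bQ_\natural$, we see that $\omega$ is homologous to $-\sum_j\cy{V(p_j)\dot q_j}$. That is, $\omega$ is homotopic to $-\lambda|_\bN$. Restricting $\del\lambda-\lambda D=\sm$ to the summand $\bP$ gives
\[\del\circ\lambda|_\bP-\lambda|_\bP\circ D-\lambda|_\bN\circ\sS=\sm\,.\]
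Hence $\omega\sS\simeq\sm$. Since $\sS$ and $\sm$ are quasi-isomorphisms, so is $\omega$. This is condition (2).
\end{proof}

\section{The Calabi-Yau Structure on \texorpdfstring{$\Aug_+$}{Aug+}}\label{proper}
We now prove Theorem \ref{intro proper} by expanding $\Theta$ around the augmentations. Gradings in this section take values in $\Z/N$.

\subsection{The Dual of the Bar Complex}
The hom-spaces of $\Aug_+$ are finite and free, so we can work with the linear dual $\cO$ of its bar complex. This is the dga of formal linear combinations of paths in a quiver, which has a vertex $\ep$ for each object and an arrow for each basis morphism. Its differential records the $A_\infty$ operations.

Suppose first that the marked points are in bijection with the maxima of the Morse function, and that each lies immediately before its maximum. The arrows from $\ep$ to $\ep'$ are then $A_j^{\ep\ep'}$ for the Reeb chords, $X_i^{\ep\ep'}$ for the maxima, and $Y_i^{\ep\ep'}$ for the minima. We omit the superscripts to denote the sum over all $\ep,\ep'$. Put $T_i=\sum_\ep\ep(t_i)1_\ep$ and
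\[\Phi(q_j)=\sum_\ep\ep(q_j)1_\ep+A_j\,,\qquad\Phi(t_i)=T_i(1+X_i)\,,\]
and extend $\Phi$ multiplicatively to paths.

\begin{lemma}\label{O}
For each generator $s:i\to k$ of $\cA$, the differential of $\cO$ satisfies
\begin{equation}\label{dO}
d\Phi(s)=\Phi(\del s)+Y_i\Phi(s)-(-1)^{|s|}\Phi(s)Y_k\,,\qquad dY_i=Y_i^2\,.
\end{equation}
For arbitrary marked points and Morse function, $\pi:\Aug_+\to\cC$ is strictly isomorphic to a functor of this form, whose objects are a family of augmentations, possibly with repetitions.
\end{lemma}
\begin{proof}
If each minimum immediately follows a maximum, \eqref{dO} is \cite[Proposition 4.14]{NRSSZ}, as recalled in \cite[Section 4.1]{Chen24}. Thick disks with one positive corner run straight through the half twist at a minimum. So moving a minimum along its arc affects only the thin triangles that join it to crossings. If an endpoint precedes the minimum, the triangle has a back end there, in the language of Proposition \ref{2-copy}. By \eqref{sign}, such triangles at $e_j$ and $e_j'$ contribute $Yq_j$ and $-q_jY$ if $q_j$ is even, and $q_jY$ and $Yq_j$ if $q_j$ is odd. These are the same terms as for front ends, so \eqref{dO} is unchanged.

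In general, the marked points enter the operations only through the scalars $\ep(t_i)$. Sliding a marked point past a crossing or a critical point rescales the corresponding basis morphisms by units. So slide each marked point to just before a maximum, and multiply the scalars of those that arrive at the same maximum. At each remaining maximum, add a marked point with scalar $1$. Every original object then determines an augmentation for the new marked points, with the same operations.
\end{proof}

The dual $\cO_\cC$ of the bar complex of $\cC$ is the subalgebra generated by the arrows $X_i^{\ep\ep'}$ and $Y_i^{\ep\ep'}$. By \cite[Theorem 1.1]{Chen24}, the kernel of $\pi$ is $\cQ_-$. We use the following standard dictionary, obtained by dualizing the definitions \cite{Qui88,KS09,Gan13,Gan23}.
\begin{itemize}
\item An $\Aug_+$-bimodule with finite free components corresponds to a topologically free dg $\cO$-bimodule, and pre-morphisms correspond to continuous bimodule maps in the opposite direction. The diagonal bimodule corresponds to $\bE=\bP(\cO)/(\theta)$, and $\cQ_-$ corresponds to $\bE_-=\bE/(\dot X,\dot Y)$.
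\item If $\mathcal M,\mathcal M'$ correspond to $\bM,\bM'$, then the complex of pre-morphisms $\mathcal M\to(\mathcal M')^\dagger$ is a shift of $(\bM\otimes_\cO\bM')_\natural$.
\item The complex $\bE_\natural$ is dual to the Hochschild complex. Apart from the trivial summand spanned by the $\cy{\theta_\ep}$, the mixed complex $\bX(\cO)$ is dual to the non-unital Hochschild mixed complex. So $\bX(\cO)[[u]]$, without this summand, computes cyclic cohomology.
\item Let $w^{(2)}$ denote the part of $w$ that is quadratic in the dots after substituting $s+\dot s$ for each arrow $s$. The bimodule map $\nabla_\cO:\bE\to\bE\otimes_\cO\bE$ with $\dot s\mapsto(ds)^{(2)}$ induces the usual quasi-isomorphism from Hochschild functionals to pre-morphisms $\Aug_+\to\Aug_+^\dagger$. The linear term of the pre-morphism is the functional applied to the product of two morphisms.
\end{itemize}

A degree $2$ relative cyclic cocycle on $\pi$ is therefore given by a degree $1$ cycle $\chi\in\bX(\cO_\cC)[[u]]$ and an element $\psi\in\bX(\cO)[[u]]$ with $\mathbb D\psi=\chi$. The leading terms give a morphism $\mathsf v:\cC[1]\to\cC^\dagger$ and a null-homotopy of $\pi^\dagger\mathsf v\pi$. The image of $\nabla_\cO\psi_0$ in $(\bE\otimes_\cO\bE_-)_\natural$ is a morphism
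\[\mathsf g:\Aug_+[1]\to\cQ_-^\dagger[-1]\,.\]
The maps $\mathsf g$ and $\mathsf v$ are the first two vertical arrows in the morphism of triangles of \cite[Section 5.5]{Chen24}.

\begin{defn}[\cite{BD19}]
The cocycle $(\psi,\chi)$ is a \emph{strong relative proper $2$-CY structure} if $\mathsf v$ and $\mathsf g$ are quasi-isomorphisms. Its leading terms then form a weak structure.
\end{defn}

\subsection{\texorpdfstring{$A_\infty$}{A-infinity} Sabloff Duality for Links}
Let $\bM$ be a dg $\cA$-bimodule that is free on finitely many generators $g=1_ig1_k$. Let $\Phi_!\bM$ be the free $\cO$-bimodule on generators $g^{\ep\ep'}$. Put $\Phi(g)=\sum g^{\ep\ep'}$ and
\[D\Phi(g)=\Phi(Dg)+Y_i\Phi(g)-(-1)^{|g|}\Phi(g)Y_k\,.\]
By \eqref{dO}, this defines a dg functor $\Phi_!$. The terms containing $Y$ cancel around a cyclic word, so $\Phi$ induces chain maps $(\bM\otimes_\cA\bM')_\natural\to(\Phi_!\bM\otimes_\cO\Phi_!\bM')_\natural$.

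Applying the dot to \eqref{dO} shows that $\Phi(\dot s)\mapsto\dt{\Phi s}$ and $\Phi(\theta_i)\mapsto\dot Y_i$ define isomorphisms
\begin{equation}\label{PhiP}
\Phi_!\bP\cong\bE\,,\qquad\Phi_!\bQ\cong\bE_-\,.
\end{equation}
By Lemma \ref{dual}, $\Phi_!\bN$ then corresponds to $\cQ_-^\dagger[-1]$. We define the \emph{$A_\infty$ Sabloff map}
\[\mathsf f:\cQ_-^\dagger[-1]\to\Aug_+[1]\]
to be the morphism corresponding to $\Phi_!\sS$. It is a homotopy equivalence by Theorem \ref{contractible}. Its linear term is the classical Sabloff map by Proposition \ref{2-copy}. For knots, Chen's map has the same linear term; we do not compare the higher terms.

\begin{thm}\label{proper thm}
For any pointed Legendrian link and any Morse function, $\pi:\Aug_+\to\cC$ has a strong relative proper $2$-CY structure $(\psi,\chi)$. In the notation of Lemma \ref{O},
\[\chi=\sum_i\cy{\dot X_i(1+X_i)^{-1}}\,.\]
Up to an overall sign depending on shift conventions, $\mathsf g$ is a homotopy inverse of $\mathsf f$.
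\end{thm}
\begin{proof}
Equations \eqref{dO} are the equations \eqref{morphism} for the map $\Phi:\cA\to\Mat_m(\cO)$ and the diagonal matrix $a=-\mathrm{diag}(Y_i)$. By the computation in Lemma \ref{mixed}, followed by the matrix trace, we get a map of mixed complexes
\[\Phi_*:\bX(\cA)\to\bX(\cO)\,,\qquad\dot s\mapsto\dt{\Phi s}\,,\quad\theta_i\mapsto\theta+\dot Y_i\,.\]
It sends $\bX(\cB)$ to $\bX(\cO_\cC)$. So $(\psi,\chi)=(\Phi_*\Theta,\Phi_*\sigma)$ is a relative cyclic cocycle, and $\chi$ is as stated.

The linear term of $\mathsf v$ is given by the quadratic part of $\sum_idX_i$. If $t_i$ goes from $i^-$ to $i$, this part is
\[\sum_i\big(T_i^{-1}Y_{i^-}T_iX_i-X_iY_i\big)\,.\]
Since $i\mapsto i^-$ is a permutation, this is a perfect pairing. So $\mathsf v$ is a quasi-isomorphism.

To compute $\mathsf g$, define a bimodule map $\nabla:\bP\to\bP\otimes_\cA\bP$ of degree $-1$ by
\[\nabla\dot s=(\del s)^{(2)}+\theta\otimes\dot s-(-1)^{|s|}\dot s\otimes\theta\,,\qquad\nabla\theta=\theta\otimes\theta\,.\]
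We claim that $\nabla$ is closed. Let $\Psi(s)=s+\dot s$, which defines an algebra map from $\cA$ to the completed tensor algebra of $\bP$ over $\cA$. Extend $\del$ to a derivation of this algebra by
\[\Psi(s)\mapsto\Psi(\del s)+[\theta,\Psi(s)]\,,\qquad\theta\mapsto\theta^2\,.\]
This derivation squares to zero. Its linear and quadratic parts on $\bP$ are $D$ and $\nabla$, which proves the claim.

Each $\Phi(s)$ is affine in the arrows of $\cO$. So \eqref{dO} shows that $\nabla_\cO\Phi=\Phi\nabla$ under \eqref{PhiP}. The map $\nabla$ descends to $\bQ\to\bP\otimes_\cA\bQ$, and hence $\mathsf g$ is represented by $\Phi(\nabla\omega)$. By Lemma \ref{dual}, we can write
\[\nabla\omega=\sum_j\cy{G(\dot p_j)\otimes\dot q_j}\]
for a closed bimodule map $G:\bN\to\bP$. Then $\mathsf g$ corresponds to $\Phi_!G$.

On $\bQ$ we have $(\sm\otimes1)\nabla=1$, so $\sm G=\omega$. Theorem \ref{smooth thm} now gives $\sm G\sS\simeq\sm$. Since $\bP$ is semifree and $\sm$ is a quasi-isomorphism, $G\sS\simeq1$. Thus $G$ is a homotopy inverse of the homotopy equivalence $\sS$. Applying $\Phi_!$ finishes the proof.
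\end{proof}

\subsection{The Boundary Structure}
For a knot with one marked point and two critical points, \cite[Section 5.5]{Chen24} equips $\cC$ with a strict weak CY structure. It comes from the trace that reads off the coefficient of the maximum, which is $\pm\cy{\dot X}$ in our notation. Chen was unable to extend it to a relative structure, and suspected that a different choice was needed. The trefoil confirms this.

With the conventions of \cite[Section 3.5]{Chen24}, the trefoil has closed generators $q_1,q_2,q_3$ of degree $0$, and
\[\del q_4=t-q_1-q_3-q_1q_2q_3\,,\qquad\del q_5=1+q_1+q_3+q_3q_2q_1\,.\]
Let $\ep$ send $q_1$ and $t$ to $-1$ and the other generators to zero.

\begin{prop}\label{trefoil}
Let $\kk$ be a field, and let $\chi'$ be a degree $1$ Hochschild functional on $\cC$ whose pullback to $\Aug_+$ is exact. Then the part of $\chi'$ that involves only the arrow $X=X^{\ep\ep}$ is a scalar multiple of $\cy{\dot X(1+X)^{-1}}$. In particular, $\pm\cy{\dot X}$ is not the boundary of a weak relative CY structure.
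\end{prop}
\begin{proof}
Let $S=\kk[[a_1,a_2,b_1,b_2]]$ and $\ell_i=1+a_ib_i$. Using the matrix units $E_{ik}$ of $\Mat_3(S)$, set
\begin{align*}
Q_1&=-1+a_1E_{12}+a_2E_{23}\,,&Q_3&=-(1+Q_1)(1+Q_2Q_1)^{-1}\,,\\
Q_2&=b_1E_{21}+b_2E_{32}\,,&Z&=(1+Q_1Q_2)(1+Q_2Q_1)^{-1}\,.
\end{align*}
The substitution $q_j\mapsto Q_j$, $t\mapsto-Z$ kills $\del q_4$ and $\del q_5$, and it reduces to $\ep$ modulo the maximal ideal. Define a continuous algebra map $r:\cO\to\Mat_3(S)$ by
\[1_\ep\mapsto1\,,\qquad A_j^{\ep\ep}\mapsto Q_j-\ep(q_j)\quad(j\leq3)\,,\qquad X\mapsto Z-1\,,\]
and by zero on all other vertices and arrows. By \eqref{dO}, $r\circ d=0$. Hence the map $\cy{w\dot s}\mapsto\tr(r(w)\,\mathrm d\,r(s))$, from $\bE_\natural$ to continuous $1$-forms on $S$, kills boundaries.

Write the part of $\chi'$ in question as $\cy{\varphi(1+X)(1+X)^{-1}\dot X}$, where $\varphi$ is a power series centered at $1$. The matrix $Z$ is lower triangular, with diagonal $(\ell_1,\ell_2/\ell_1,1/\ell_2)$. So
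\[0=\tr\big(\varphi(Z)Z^{-1}\mathrm dZ\big)=\big(\varphi(\ell_1)-\varphi(\ell_2/\ell_1)\big)\frac{\mathrm d\ell_1}{\ell_1}+\big(\varphi(\ell_2/\ell_1)-\varphi(1/\ell_2)\big)\frac{\mathrm d\ell_2}{\ell_2}\,.\]
The coefficient of $\mathrm da_1$ gives $\varphi(\ell_1)=\varphi(\ell_2/\ell_1)$. Setting $a_2=a_1$ and $b_2=b_1$ shows that $\varphi$ is constant.
\end{proof}

\section{Invariance}\label{invariance}
A generic Legendrian isotopy changes the pointed diagram by planar isotopies, which do not affect $\cL$, and by three kinds of moves: a marked point passes a crossing, a triple point occurs, or a self-tangency occurs. The maps below are versions of those of Chekanov \cite{Che02} and Ng \cite{Ng10}. What matters for us is that they can be chosen to fix $t$.

\begin{prop}\label{moves}
For each move, after possibly exchanging the two diagrams, there is a filtered morphism $(\phi,a):\cL\to\cL'$ with $\phi(t)=t$ and $a\in\cF^1\cL'$, which induces a quasi-isomorphism $\cA\to\cA'$.
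\end{prop}
\begin{proof}
We construct the morphisms over $\Z$. It suffices to check the first equation in \eqref{morphism}. Indeed, applying it twice to $t$ shows that $\phi(F)-F'-d'a-a^2$ commutes with $t$, so this element vanishes by Lemma \ref{center}.

\emph{Marked point.} Let $\star_i$ move forward past an endpoint $e$. Let $s$ be the chord generator starting at $e$, and $\bar s$ the one ending there. Set $\phi(s)=t_i^{-1}s$ and $\phi(\bar s)=\bar st_i$, and fix the other generators. The disks are unchanged, so $\phi$ intertwines $\{h,\cdot\}$ and $\{h',\cdot\}$.

Let $\nu=t_i^{-1}\mu'_et_i$. Then $\phi(\mu)=\mu'-\mu_e'+\nu$, and $\phi(M_{\tilde e})=M'_{\tilde e}+\nu$ for the other endpoints $\tilde e$ on $I_i$. Also $M_e=0$ and $\delta't_i=(M_e'+\mu_e')t_i$. Substituting these in \eqref{diff} gives $\phi\delta=\delta'\phi+[\nu,\phi(\cdot)]$. So we take $a=-\nu$. The map $\phi$ is an isomorphism.

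\emph{Triple point.} Number the three strands and the three crossings. Write $h=h^\circ+\triangle$, where $\triangle$ is the small triangle. Let $d_{\rm loc}=\{\triangle,\cdot\}-\delta_{\rm loc}$, where $\delta_{\rm loc}$ is given by \eqref{diff} with each $M_e$ summed only over the local strand through $e$. There are two patterns of orientations. In each, $\triangle$ has the same expression before and after the move.

In the first pattern, the sides of the triangle are oriented cyclically, counterclockwise before the move. With indices modulo $3$, let $x_i$ go from strand $i$ to strand $i+1$. Then $\triangle=[x_1x_2x_3]$. Writing $\nu_i=x_i\xi_i-\xi_{i-1}x_{i-1}$, we have
\begin{align*}
d_{\rm loc}x_i&=-\nu_ix_i\,,&d_{\rm loc}\xi_i&=(x_{i+1}+\xi_i\xi_{i-1})x_{i-1}\,,\\
d'_{\rm loc}x_i&=x_i\nu_{i+1}\,,&d'_{\rm loc}\xi_i&=x_{i+1}(x_{i-1}-\xi_{i+1}\xi_i)\,.
\end{align*}
Put $k=[\xi_3\xi_2\xi_1]$ and $\phi(x_i)=x_i-\xi_{i-1}\xi_{i+1}$.

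In the second pattern, the strands form a braid. Let $x_1,x_2,x_3$ go from strand $1$ to $2$, from $1$ to $3$, and from $2$ to $3$. They occur in this order before the move, and in the reverse order after it. Then $\triangle=[x_2\xi_3\xi_1]$, and the local differentials are as follows.
\[\begin{array}{c|l|l}
&d_{\rm loc}&d'_{\rm loc}\\\hline
x_1&-x_2\xi_3-x_1\xi_1x_1&-(x_2-x_1x_3)\xi_3-(x_1\xi_1+x_2\xi_2)x_1\\
x_2&-(x_1\xi_1+x_2\xi_2)x_2&-x_2(\xi_2x_2+\xi_3x_3)\\
x_3&\xi_1(x_2+x_1x_3)-x_3(\xi_2x_2+\xi_3x_3)&\xi_1x_2-x_3\xi_3x_3\\
\xi_1&0&-x_3\xi_3\xi_1-\xi_1x_2\xi_2\\
\xi_2&(\xi_3-\xi_2x_1)\xi_1&\xi_3(\xi_1+x_3\xi_2)\\
\xi_3&\xi_2x_2\xi_3+\xi_3\xi_1x_1&0
\end{array}\]
Put $k=[x_1x_3\xi_2]$ and
\[\phi(x_2)=x_2-x_1x_3\,,\qquad\phi(\xi_1)=\xi_1+x_3\xi_2\,,\qquad\phi(\xi_3)=\xi_3+\xi_2x_1\,.\]

In both patterns, $\phi$ fixes all other generators, and $a=0$. Substitution shows that $\phi d_{\rm loc}=d'_{\rm loc}\phi$, and that $\phi$ fixes the sum of the two $\mu_e$ on each strand. The derivation $\delta-\delta_{\rm loc}$ involves the local $\mu_e$ only through these sums, and its action on a local path depends only on the initial and final strands. So $\phi$ intertwines this part as well.

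It remains to treat $h^\circ$. We have $\phi=\exp\{k,\cdot\}$, so $\phi$ preserves the SFT bracket by the Jacobi identity \cite[Proposition 3.4]{Ng10}. It preserves the filtration, because the heights of the three strands are totally ordered and so $k$ contains a $p$.

The only boundary arcs of disks in $h^\circ$ that are affected by the move are those cutting off a sector that contains the triangle, before or after the move. Such an arc either has one corner, at a vertex of the triangle, or goes along the opposite side with two corners. In the first pattern, the signed words of two opposite sectors are $(x_i+\xi_{i-1}\xi_{i+1},-x_i)$ before the move and $(x_i,-x_i+\xi_{i-1}\xi_{i+1})$ after it. In the second pattern, they change by
\begin{align*}
(x_2+x_1x_3,\,-x_2)&\rightsquigarrow(x_2,\,-x_2+x_1x_3)\,,\\
(\xi_1-x_3\xi_2,\,\xi_1)&\rightsquigarrow(\xi_1,\,\xi_1+x_3\xi_2)\,,\\
(\xi_3-\xi_2x_1,\,\xi_3)&\rightsquigarrow(\xi_3,\,\xi_3+\xi_2x_1)\,.
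\end{align*}
In each case the change is given by $\phi$, so $\phi(h^\circ)=(h')^\circ$. Hence $\phi d=d'\phi$, and $\phi$ is an isomorphism.

\emph{Self-tangency.} Let $\LA$ be the diagram with the small bigon, whose corners are $p_1$ and $q_2$. The quadrants opposite to the bigon, which we call \emph{outer}, have the same labels. No other disk has a corner in a quadrant of the bigon. Let $\kappa=-1$ if the outer corners are backward, and $\kappa=1$ otherwise. In the other diagram $\LA'$, draw a short segment $\gamma$ across the neck between the two strands.

A \emph{half-disk} is an immersed polygon with convex corners that has one side equal to $\gamma$ and the remaining sides on $\LA'$. For $\{s,\tilde s\}=\{p_1,q_2\}$, define $\phi(s)$, in the variables $x,\xi$, to be
\[\kappa\sum_\Delta(-1)^{b(\Delta)}w(\Delta)\,.\]
The sum is over the half-disks attached to $\gamma$ on the side of the outer quadrant $\tilde s$, and the word is read starting from $\gamma$. By Stokes' theorem, only finitely many half-disks have a given number of positive corners, and $\phi(p_1)\in\cF^1\cL'$. Set $\phi(q_1)=\phi(p_2)=0$, fix the remaining generators, and let $a=0$.

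Call an arc in the domain of a disk or half-disk a \emph{neck} if it is properly embedded and maps onto $\gamma$. Cutting along all necks gives a tree of pieces. After collapsing their sides on $\gamma$ to outer corners, the possible pieces are exactly the disks of $\LA$ other than the bigon that have no corner $q_1$ or $p_2$. Conversely, any such tree can be glued. Root the tree at the piece containing a distinguished corner. This gives $\phi(h_g)=h'_g$ for each remaining chord generator $g$, since the factor $\kappa$ in $\phi$ cancels the sign of each outer corner. Since $\phi$ kills the four new elements $\mu_e$, the derivation $\cE=\phi d-d'\phi$ vanishes on all remaining generators.

In the same way, the disks other than the bigon contribute $o\,\phi(s)$ to $\phi(h_{\tilde s})$, where $o$ is the direction of the side leaving the outer corner $\tilde s$. The bigon leaves $\tilde s$ in the opposite direction and has an even number of backward corners, so it contributes $-o\,\phi(s)$. Thus $\phi(h_{p_1})=\phi(h_{q_2})=0$. Every term of $\delta q_1$ contains $q_1$, and similarly for $p_2$. It follows that $\cE(q_1)=\cE(p_2)=0$, and then
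\[\cE(dq_1)=\phi([F,q_1])=0\,,\qquad\cE(dp_2)=\phi([F,p_2])=0\,.\]
Hence $\cE(h_{p_1})=\cE(h_{q_2})=0$.

Since the bigon has smaller area than any other region, no other disk has $p_1$ as its only positive corner and also has a corner $q_2$. Suppose that $\cE(p_1)$ and $\cE(q_2)$ lie in $\cF^r\cL'$. Then $\cE(h_{q_2})=0$ gives $\cE(p_1)\in\cF^{r+1}\cL'$, after which $\cE(h_{p_1})=0$ gives $\cE(q_2)\in\cF^{r+1}\cL'$. So $\cE=0$.

Finally, $\del q_1$ is $\pm q_2$ plus words in other, shorter chords. The induced map $\cA\to\cA'$ is the quotient by $q_1$ and $\del q_1$. This is a destabilization, so it is a quasi-isomorphism over any ring \cite{Che02,ENS02}.
\end{proof}

\begin{thm}\label{invariance thm}
A Legendrian isotopy from $\LA$ to $\LA'$, carrying along the marked points and the Maslov potential, gives a zigzag of quasi-isomorphisms between $\cA$ and $\cA'$ that are the identity on $\cB$. The resulting isomorphism $HC_2^-(\cA,\cB)\cong HC_2^-(\cA',\cB)$ sends $[\LA]$ to $[\LA']$.
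\end{thm}
\begin{proof}
Let $(\phi,a)$ be as in Proposition \ref{moves}. Since $\phi(t)=t$, the map $\phi_*$ of Lemma \ref{mixed} fixes $\sigma$. So $\phi_*\tilde\Theta$ is a primitive of $\sigma$ in $\bX(\cL')[[u]]$, and its image in $\bX(\cA')[[u]]$ represents $[\LA']$. Since $\phi$ is filtered and $a\in\cF^1\cL'$, this image is the pushforward of $\Theta$ along $\cA\to\cA'$.
\end{proof}

\end{document}
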